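\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Dist}{Dist}

\title[Normal subgroups of right-angled Artin groups]{Geometric embedding properties of normal subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely generated normal subgroup of a right-angled Artin group has at most polynomial distortion. We construct a single right-angled Artin group whose normal subgroups with quotient $\Z^2$ have distortion $r^\alpha$ for a dense set of exponents $\alpha$ in $[2,\infty)$. This range is optimal when the defining graph is not a join. For joins we obtain distortion $r\log r$, and also distortions lying between two powers of $r$ with exponents in $(1,2)$. Finally, we compute the relative divergence with respect to every finitely generated kernel of a map onto $\Z^m$, and find that it is always linear or quadratic.
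\end{abstract}

\maketitle

\section{Introduction}

The \emph{right-angled Artin group} $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, with one commutation relation for each edge. Its best known normal subgroup is the \emph{Bestvina-Brady subgroup} \cite{BB}, the kernel of the map to $\Z$ that sends all vertices to $1$. Let $\Gamma$ be connected with at least two vertices. Tran \cite{T2} proved that the distortion of this subgroup and the relative divergence of $A_\Gamma$ with respect to it are linear if $\Gamma$ is a join, and quadratic if it is not.

In \cite{T3}, Tran extended the quadratic upper bound on distortion to all finitely generated kernels of maps to $\Z$. He also treated some special kernels of maps to $\Z^m$, whose distortion is again linear or quadratic. Dison \cite[Theorem 11.7]{D} gave a quadratic upper bound for the kernel of a map from a direct product to $\Z^m$ that is onto on each factor. On the algebraic side, Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} showed that finitely generated normal subgroups of $A_\Gamma$ are essentially kernels of maps to $\Z^m$. We examine the geometry of all of these subgroups, beginning with the general bounds.

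\begin{thm}\label{poly}
Let $H$ be a finitely generated normal subgroup of a right-angled Artin group $A_\Gamma$. Then $\Dist^H_{A_\Gamma}$ is dominated by a polynomial. If $\Gamma$ is not a join and $H$ is nontrivial and of infinite index, then $\Dist^H_{A_\Gamma}$ is at least quadratic and $\Div(A_\Gamma,H)$ is exactly quadratic.
\end{thm}

The lower bound on distortion here follows from \cite{T3} and \cite{BC}. In view of the earlier results, one might expect that ``polynomial'' can be replaced by ``quadratic''. Our main theorem shows that the degree is unbounded and need not be an integer, even in a fixed group.

\begin{thm}\label{dense}
There is a finite connected graph $\Gamma$, which is not a join, with the following property. Let $t\in(1,2+\sqrt3)$ be rational, and put $a=(t+t^{-1})/2$ and $b=(t-t^{-1})/2$. Then there is an epimorphism $\Phi_t\colon A_\Gamma\to\Z^2$ whose kernel $H_t$ is finitely generated and satisfies
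\[\Dist^{H_t}_{A_\Gamma}(r)\sim r^{1+\beta},\]
where $\beta>1$ is the unique solution of
\begin{equation}\label{beta}
\bigl(a^{\beta/(\beta-1)}+b^{\beta/(\beta-1)}\bigr)^{\beta-1}=2 .
\end{equation}
The exponents $1+\beta$ obtained in this way are dense in $[2,\infty)$.
\end{thm}

By \cite{T3}, the quotient $\Z^2$ cannot be replaced by $\Z$. The two theorems together give the following corollary.

\begin{cor}
Consider the numbers $\alpha$ such that $r^\alpha$ is the distortion of a nontrivial, infinite index, finitely generated normal subgroup of some $A_\Gamma$ with $\Gamma$ not a join. The closure of this set is exactly $[2,\infty)$.
\end{cor}

Unlike distortion, relative divergence keeps its dichotomy in every rank. In particular, the two invariants are no longer equivalent.

\begin{thm}\label{div}
Let $\Phi\colon A_\Gamma\to\Z^m$, $m\ge1$, be an epimorphism with finitely generated kernel $H$. Write $\Gamma$ as a join of graphs $\Gamma_i$ that are not joins. If $\Phi$ is nontrivial on exactly one $A_{\Gamma_i}$, and this $\Gamma_i$ has at least two vertices, then $\Div(A_\Gamma,H)$ is quadratic. In all other cases it is linear.
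\end{thm}

When $\Gamma$ is a join, even the gap between linear and quadratic distortion disappears.

\begin{thm}\label{joins}
\begin{enumerate}
\item The group $(\Z^2*\Z^2*\Z^2)\times F_6$ has a finitely generated normal subgroup with distortion $r\log r$.
\item For each $\epsilon>0$ there are $\gamma>0$, a right-angled Artin group $G$, and a finitely generated normal subgroup $H$ of $G$ with $r^{1+\gamma}\preceq\Dist^H_G\preceq r^{1+\epsilon}$.
\end{enumerate}
\end{thm}

We do not know whether distortion exponents are also dense in $(1,2)$. Nor do we have a formula for the distortion of an arbitrary finitely generated normal subgroup.

We remark that normality is the point of these results. By Olshanskii--Sapir \cite{OS}, every Dehn function is the distortion of a finitely generated subgroup of $F_2\times F_2$. Our upper bounds push paths along commuting directions, as in \cite{BB,ABDDY}. Paying a constant factor on each of logarithmically many pushes is an idea used by Gersten--Short \cite{GS}. The recursion behind Theorem \ref{dense} is of the ``snowflake'' kind introduced by Brady--Bridson \cite{BrBr} for Dehn functions. Section \ref{sjoin} uses fiber products as in \cite{OS}, filling scale by scale as in \cite{Y}, and the Federer--Fleming deformation \cite{FF}.

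\section{Right-angled Artin groups and their normal subgroups}

We write $S$ for the vertex set of $\Gamma$, and call the elements of $S\cup S^{-1}$ \emph{letters}. Writing $\Gamma$ as a join of graphs that are not joins decomposes $A_\Gamma$ as a direct product. Each factor is infinite cyclic or has trivial center. A subgroup is \emph{full} if it meets every factor nontrivially.

\begin{thm}[Casals-Ruiz--Lopez de Gamiz Zearra \cite{CL}]\label{cl}
If $H$ is a finitely generated full normal subgroup of $A_\Gamma$, then $A_\Gamma/H$ is finite-by-abelian. Hence $H$ has finite index in the kernel of an epimorphism $A_\Gamma\to\Z^m$ for some $m\ge 0$.
\end{thm}

\begin{thm}[Bieri--Neumann--Strebel \cite{BNS} and Meier--VanWyk \cite{MV}]\label{mv}
Let $\Phi\colon A_\Gamma\to\Z^m$ be an epimorphism with finitely generated kernel, and let $\chi\colon A_\Gamma\to\R$ be a nonzero homomorphism that factors through $\Phi$. Then the vertices $s$ with $\chi(s)\neq0$ span a connected subgraph, and every other vertex is adjacent to one of them.
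\end{thm}

For the rest of this section, $\Phi$ is as in Theorem \ref{mv} and $m\geq1$. We use the Euclidean norm on $\R^m$ and put $M=\max_{s\in S}\abs{\Phi(s)}\ge1$.

\begin{defn}
A set $D$ of letters is \emph{admissible} if every letter commutes with some member of $D$, and any two members of $D$ are joined by a sequence in $D$ whose consecutive terms commute.
\end{defn}

Any set of letters that contains an admissible set is admissible.

\begin{lem}\label{eps}
There is $\epsilon\in(0,1]$ such that $D(\xi)=\{c:\langle\xi,\Phi(c)\rangle\ge\epsilon\}$ is an admissible set of letters for every unit vector $\xi\in\R^m$.
\end{lem}

\begin{proof}
For a given $\xi_0$, the letters $c$ with $\langle\xi_0,\Phi(c)\rangle>0$ form an admissible set by Theorem \ref{mv}. For these letters, $\langle\xi,\Phi(c)\rangle$ has a positive lower bound on a neighborhood of $\xi_0$. The lemma follows by compactness of the sphere.
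\end{proof}

\begin{lem}\label{push}
Let $w=w_1\cdots w_l$, where each $w_i$ is a power of a letter, and let $x_i=\Phi(w_1\cdots w_i)$. Let $E_0,\dots,E_l$ be admissible sets, and suppose that $c_i\in E_{i-1}\cap E_i$ commutes with $w_i$. For each $k\geq1$, the element $w$ is a product of at most $7\abs Sl$ powers of letters such that:
\begin{enumerate}
\item each power is some $w_i$ or has exponent $\pm k$;
\item each proper nonempty partial product has image $x_i+k\Phi(d)$ or $x_i+k\Phi(d)+k\Phi(d')$, for some $i$ and some $d,d'\in E_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $w=c_1^kw_1(c_1^{-k}c_2^k)w_2\cdots(c_{l-1}^{-k}c_l^k)w_lc_l^{-k}$. Join $c_i$ to $c_{i+1}$ in $E_i$ by a sequence $d_0,\dots,d_p$ with consecutive terms commuting and $p\le2\abs S$. Now replace $c_i^{-k}c_{i+1}^k$ by $(d_1^kd_0^{-k})(d_2^kd_1^{-k})\cdots(d_p^kd_{p-1}^{-k})$.
\end{proof}

\section{Subgroup distortion and relative divergence}

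We follow the conventions of \cite{T2}. We write $f\preceq g$ if $f(r)\le Ag(Br)+Cr$ for some positive constants $A,B,C$ and all large $r$. We write $f\sim g$ if $f\preceq g$ and $g\preceq f$.

\begin{defn}
Let $H\le G$ be groups with finite generating sets $T$ and $S$ respectively. The \emph{distortion} of $H$ is $\Dist^H_G(r)=\max\{\abs h_T:h\in H,\ \abs h_S\le r\}$.
\end{defn}

\begin{defn}
Let $N_r(H)$ be the open $r$--neighborhood of $H$ in the Cayley graph of $G$, and let $d_r$ be the length metric on its complement. For $\rho\in(0,1]$ and $n\ge2$, let $\delta^n_\rho(r)$ be the supremum of $d_{\rho r}(x,y)$ over all $x,y$ at distance exactly $r$ from $H$ with $d_r(x,y)<\infty$ and $d(x,y)\le nr$. The family $\{\delta^n_\rho\}$ is the \emph{relative divergence} $\Div(G,H)$. It is \emph{equivalent to $f$} if there are $L\in(0,1]$ and $n_0$ such that $\delta^n_{L\rho}\preceq f\preceq\delta^{n_0n}_\rho$ for all $\rho$ and $n$.
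\end{defn}

\begin{rem}
Up to equivalence, neither invariant changes if we change generating sets or replace $H$ by a finite index subgroup. For relative divergence, see \cite{T1}.
\end{rem}

The next lemma comes from the proof of Corollary 4.8 in \cite{BC}; see also \cite[Lemma 3.10]{T2}.

\begin{lem}\label{bc}
Let $\Gamma$ be connected, with at least two vertices, and not a join. Let $h\in A_\Gamma$ be cyclically reduced and involve every vertex, and let $\alpha$ be the geodesic $\cdots hhh\cdots$ with $\alpha(0)=1$. Then the minimal length of a path from $\alpha(-r)$ to $\alpha(r)$ outside the open ball $B(1,r)$ is at least quadratic in $r$.
\end{lem}

\section{Polynomial distortion and the relative divergence of normal subgroups}

Until the proof of Theorem \ref{poly}, we let $\Phi\colon A_\Gamma\to\Z^m$, $m\geq 1$, be an epimorphism with finitely generated kernel $H$. An element of $H$ has \emph{type $(l,R)$} if it is a product of at most $l$ powers of letters, with exponents of absolute value at most $R$, such that every partial product has image of norm at most $R$.

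\begin{lem}\label{contract}
There are $\theta\in(0,1)$ and $C,R_0\geq1$ such that, for $R\ge R_0$, every element of type $(l,R)$ has type $(Cl,\theta R)$.
\end{lem}

\begin{proof}
Take $\epsilon$ from Lemma \ref{eps}, and put $\eta=\epsilon/(8M^2)$ and $k=\lfloor\eta R\rfloor$. Choose $R_0$ so that $k\ge\eta R/2$ for $R\geq R_0$. Split the powers so that all exponents have absolute value at most $k$. This multiplies $l$ by a bounded factor. Since balls are convex, the images $x_i$ of the partial products of the resulting word $w_1\cdots w_l$ still have norm at most $R$.

Choose unit vectors $\xi_i$ with $x_i=-\abs{x_i}\xi_i$, and let
\[E_i=\{c:\langle x_i,\Phi(c)\rangle\le\epsilon(R/2-\abs{x_i})\}.\]
This set contains $D(\xi_i)$, so it is admissible. Choose $c_i\in D(\xi_i)$ commuting with $w_i$. As $\abs{x_i-x_{i-1}}\le Mk$, we have
\[\langle x_{i-1},\Phi(c_i)\rangle\le-\epsilon\abs{x_i}+M^2k\le-\epsilon\abs{x_{i-1}}+2M^2k\le\epsilon(R/2-\abs{x_{i-1}}).\]
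Thus $c_i\in E_{i-1}$, and Lemma \ref{push} applies.

Each new partial product has image $0$, or has image of squared norm at most
\[\abs{x_i}^2+2jk\epsilon(R/2-\abs{x_i})+4k^2M^2,\qquad j\in\{1,2\}.\]
This expression is convex in $\abs{x_i}\in[0,R]$, and $4kM^2\le\epsilon R/2$. Its value at $R$ is at most $R^2-k\epsilon R/2\le(1-\epsilon\eta/4)R^2$. Its value at $0$ is at most $5k\epsilon R/2\le5R^2/16$. We may therefore take $\theta^2=1-\epsilon\eta/4$. The new exponents are at most $k\le\theta R$ in absolute value.
\end{proof}

\begin{prop}\label{ppoly}
The distortion of $H$ is dominated by a polynomial.
\end{prop}

\begin{proof}
An element $h\in H$ with $\abs h_S\le n$ has type $(n,Mn)$. After $O(\log n)$ applications of Lemma \ref{contract}, it has type $(l,R_0)$ with $l=O(n^d)$, where $d=1+\log C/\log(1/\theta)$. Fix a set-theoretic section $\sigma$ of $\Phi$ with $\sigma(0)=1$. Then $h=\prod_i\sigma(x_{i-1})w_i\sigma(x_i)^{-1}$, and the factors belong to a fixed finite subset of $H$.
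\end{proof}

\begin{prop}\label{divup}
The relative divergence $\Div(A_\Gamma,H)$ is at most quadratic. It is linear if $\Phi$ is nontrivial on at least two factors of $A_\Gamma$, or only on an infinite cyclic factor.
\end{prop}

\begin{proof}
For $g\in A_\Gamma$, the distance $d(g,H)$ is comparable to $\abs{\Phi(g)}$. So it suffices to consider $g,g'$ at distance $O(r)$ from each other whose images have norm comparable to $r$. We must join them by a short path on which $\abs\Phi\geq\kappa r$, with $\kappa>0$ independent of $n$.

If $m=1$ and $r$ is large, the condition $d_r<\infty$ forces the two images to have the same sign. If $m\ge2$, we insert, if necessary, a third element at distance $O(r)$ from both whose image has norm comparable to $r$. We may thus assume that the angle between $\Phi(g)$ and $\Phi(g')$ is at most $2\pi/3$. Let $\xi$ be any unit vector within angle $\pi/12$ of their bisector, and put $\chi=\langle\xi,\Phi(\cdot)\rangle$. Then $\chi(g),\chi(g')\ge\kappa r$. Let $l=d(g,g')$.

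Apply Lemma \ref{push} to a geodesic word for $g^{-1}g'$, with every $E_i=D(\xi)$ and $k=\lceil Ml/\epsilon\rceil$. We obtain a path from $g$ to $g'$ of length $O(l^2)$ on which
\begin{equation}\label{stay}
\chi\ge\min\{\chi(g),\chi(g')\}.
\end{equation}
This proves the quadratic bound.

Suppose that $\Gamma$ is the join of $\Gamma'$ and $\Gamma''$, and that $\Phi$ is nonzero on letters $c'$ of $\Gamma'$ and $c''$ of $\Gamma''$. We can choose $\xi$ so that $\abs{\chi(c')}$ and $\abs{\chi(c'')}$ are at least a positive constant $\epsilon'$ depending only on $\Phi$. After inverting letters, both values are positive. Write $g^{-1}g'=w'w''$ geodesically, with $w'\in A_{\Gamma'}$ and $w''\in A_{\Gamma''}$, and put $k=\lceil Ml/\epsilon'\rceil$. The word
\[(c'')^k\,w'\,(c')^k\,(c'')^{-k}\,w''\,(c')^{-k}\]
gives a path from $g$ to $g'$ of length $O(l)$ satisfying \eqref{stay}. Finally, if $\Phi$ is nontrivial only on a cyclic factor, then $A_\Gamma=\Z\times H$ and every geodesic satisfies \eqref{stay}.
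\end{proof}

\begin{prop}\label{divlow}
Suppose that $\Phi$ is nontrivial on exactly one factor $A_{\Gamma_1}$, and that $\Gamma_1$ has at least two vertices. Then $\Div(A_\Gamma,H)$ is at least quadratic.
\end{prop}

\begin{proof}
We adapt the argument of \cite{T2}. The graph $\Gamma_1$ is connected by Theorem \ref{mv}. Its complement graph is connected too, so the complement contains a closed walk $v_1,\dots,v_p$ through all vertices. The element $h=v_1\cdots v_pv_1^{-1}\cdots v_p^{-1}$ lies in $H$ and satisfies the hypotheses of Lemma \ref{bc} in $A_{\Gamma_1}$.

Let $c$ be a letter with $\abs{\Phi(c)}=M$, and let $c^r$ denote the point at distance $r$ along the ray $ccc\cdots$. Put $j=\lceil2r\rceil$, $x=h^{-j}c^r$ and $y=h^jc^r$. Since $\Phi$ is $M$--Lipschitz, $x$ and $y$ are at distance exactly $r$ from $H$. Also $d(x,y)=O(r)$. The construction giving \eqref{stay}, with $\xi=\Phi(c)/M$, shows that $d_r(x,y)<\infty$.

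Take a path from $x$ to $y$ outside $N_{\rho r}(H)$ and project it to $A_{\Gamma_1}$. The projection preserves cosets of $H$, so for large $r$ the image avoids $B(1,\rho r/2)$. Extend it along the two $c$--segments, and then along $\alpha$, to a path from $\alpha(-\rho r/2)$ to $\alpha(\rho r/2)$ outside that ball. This adds length $O(r)$, so Lemma \ref{bc} gives the result.
\end{proof}

Propositions \ref{divup} and \ref{divlow} prove Theorem \ref{div}.

\begin{proof}[Proof of Theorem \ref{poly}]
Write $A_\Gamma=A_0\times\Z^k$, where every factor of $A_0$ has trivial center. Let $\bar H$ be the projection of $H$ to $A_0$. If $\bar H$ meets a factor trivially, then it centralizes that factor, and so projects trivially to it. Thus $\bar H$ is a full normal subgroup of the product of the remaining factors, which is a retract of $A_0$. By Theorem \ref{cl} and Proposition \ref{ppoly}, its distortion is $O(n^d)$ for some $d\geq 1$.

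Let $h\in H$ with $\abs h_S\le n$. There is $h'\in H$ with the same projection as $h$ and with $\abs{h'}_T=O(n^d)$. The element $h^{-1}h'$ lies in $H\cap\Z^k$ and has $S$--length $O(n^d)$. Subgroups of $\Z^k$ are undistorted, so $\abs h_T=O(n^d)$.

Now suppose that $\Gamma$ is not a join and that $H$ is nontrivial and of infinite index. Then $\Gamma$ has at least two vertices and Theorem \ref{cl} applies with $m\ge1$. Theorem \ref{div} shows that the relative divergence is quadratic. By Theorem \ref{mv} the graph $\Gamma$ is connected, so $A_\Gamma$ has quadratic divergence \cite{BC}. The divergence of a group is dominated by the distortion of any infinite, infinite index, finitely generated normal subgroup \cite[Theorem 1.1]{T3}.
\end{proof}

\section{Normal subgroups with a dense set of distortion exponents}

We first build an auxiliary graph whose edges have colors $1,2,3,4$. The colors $1,2$ are called \emph{opposite} to the colors $3,4$, and vice versa.

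\begin{defn}
The vertices of $\Lambda$ are the $2\times2$ matrices over $\Z/5$. For $i\in\{1,2\}$, two vertices $u,v$ are joined by an edge
\begin{itemize}
\item of color $i$, if both entries in row $i$ of $u-v$ lie in $\{\pm1\}$ and the other row is zero;
\item of color $2+i$, if both entries in column $i$ of $u-v$ lie in $\{\pm2\}$ and the other column is zero.
\end{itemize}
\end{defn}

The graph $\Lambda$ is finite, simplicial and connected, and it is not complete.

\begin{lem}\label{lambda}
Let $uv$ be an edge of $\Lambda$ of color $i$.
\begin{enumerate}
\item Some path from $u$ to $v$ consists of exactly two edges of each color opposite to $i$.
\item Every path from $u$ to $v$ with no edge of color $i$ contains at least two edges of each color opposite to $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i$ corresponds to a row. Each column of $u-v$ has one entry $\pm1$ and one entry $0$. Since $\pm1=\mp(2+2)$ and $0=2-2$, two edges of the color of that column produce it. This proves (1). In the absence of color $i$, the entry $\pm1$ can be changed only by edges of the color of its column. These change it by $\pm2$, so at least two are needed. This proves (2). If $i$ corresponds to a column, we argue in the same way, using $\pm2=\pm(1+1)$ and $0=1-1$.
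\end{proof}

\begin{defn}
For each vertex $u$ of $\Lambda$, let $Z_u$ be a copy of $\Z^2$, with isomorphism $s_u\colon\Z^2\to Z_u$. For each edge $e$, let $Z_e=\langle z_e\rangle$ be infinite cyclic. Let $A_\Gamma$ be the free product of all these groups, modulo the relations that $Z_u$ commutes with $Z_e$ whenever $u$ is an endpoint of $e$. The vertices of $\Gamma$ are the elements $s_u(1,0)$, $s_u(0,1)$ and $z_e$.
\end{defn}

The graph $\Gamma$ is connected. Its diameter is greater than $2$, so it is not a join.

Fix $t,a,b$ as in Theorem \ref{dense}. Then $a^2-b^2=1$, $1<a<2$ and $b>0$. Define rational linear forms on $\R^2$ by
\[\ell_1(x)=x^{(1)},\qquad \ell_2(x)=x^{(2)},\qquad \ell_3=a\ell_1+b\ell_2,\qquad \ell_4=a\ell_2+b\ell_1,\]
where $x^{(1)},x^{(2)}$ are the coordinates of $x$. We have $\ell_1=a\ell_3-b\ell_4$ and $\ell_2=a\ell_4-b\ell_3$. So each $\ell_i$ equals $a\ell_j\pm b\ell_k$, where $j,k$ are the colors opposite to $i$ in a suitable order.

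Choose a nonzero $\zeta_i\in\Z^2\cap\ker\ell_i$. Define $\Phi=\Phi_t$ by
\[\Phi(s_u(x))=x,\qquad\Phi(z_e)=\zeta_i\quad\text{if $e$ has color $i$},\]
and let $H=H_t$ be its kernel.

\begin{lem}\label{holder}
Equation \eqref{beta} has a unique solution $\beta>1$, and the solutions for rational $t$ are dense in $[1,\infty)$. Moreover, let $\ell_i=a\ell_j\pm b\ell_k$ as above.
\begin{enumerate}
\item We have $\abs{\ell_i}^\beta\le2\abs{\ell_j}^\beta+2\abs{\ell_k}^\beta$ everywhere.
\item There are $\lambda_1,\lambda_2\in(0,1)$ with $2\lambda_1^\beta+2\lambda_2^\beta=1$, independent of $i$, and a point $\xi_i\in\R^2$, such that $\ell_i(\xi_i)=1$, $\abs{\ell_j(\xi_i)}=\lambda_1$ and $\abs{\ell_k(\xi_i)}=\lambda_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{beta} says that $2^{-1/\beta}\norm{(a,b)}_{\beta/(\beta-1)}=1$. The left side is continuous and strictly increasing in each of the real variables $t>1$ and $\beta>1$.

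For fixed $t$, it runs from $a/2$ to $a+b=t>1$. Hence there is a solution, necessarily unique, exactly when $a<2$, that is, when $t<2+\sqrt3$. For fixed $\beta$, it runs from $2^{-1/\beta}$ to $\infty$, so every $\beta>1$ occurs. Thus $t\mapsto\beta$ is a monotone bijection from $(1,2+\sqrt3)$ to $(1,\infty)$, which gives the density.

Statement (1) is H\"older's inequality. Its equality case gives $\lambda_1,\lambda_2>0$ with $a\lambda_1+b\lambda_2=1=2\lambda_1^\beta+2\lambda_2^\beta$. Since $\ell_j$ and $\ell_k$ are linearly independent, (2) follows.
\end{proof}

\begin{prop}\label{upper}
The subgroup $H$ is finitely generated, and its distortion is dominated by $r^{1+\beta}$.
\end{prop}

\begin{proof}
Put $g_{uv}(x)=s_u(x)s_v(x)^{-1}$, so that $g_{uw}(x)=g_{uv}(x)g_{vw}(x)$. For an endpoint $u$ of an edge $e$ of color $i$, put $h_{u,e}=s_u(\zeta_i)z_e^{-1}$. Let $T\subset H$ consist of all $h_{u,e}$ and all $g_{uv}(x)$ with $\abs x\le R_0$. We choose $R_0$ below, and the constants $C,C',C''$ will not depend on it. For now we allow $\abs\cdot_T$ to take the value $\infty$.

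If $e=uv$ has color $i$, then $z_e$ commutes with $Z_u$ and $Z_v$. Hence
\begin{equation}\label{slide}
g_{uv}(y+p\zeta_i)=h_{u,e}^{\,p}\,g_{uv}(y)\,h_{v,e}^{-p}\qquad(p\in\Z).
\end{equation}
Let $f(\tau)$ be the maximum of $\abs{g_{uv}(y)}_T$ over all colors $i$, all edges $uv$ of color $i$, and all $y\in\Z^2$ within distance $\abs{\zeta_i}$ of the segment $[-\tau,\tau]\xi_i$. For every $x\in\Z^2$, the vector $x-\ell_i(x)\xi_i$ is a real multiple of $\zeta_i$. So \eqref{slide} gives
\begin{equation}\label{fx}
\abs{g_{uv}(x)}_T\le f(\abs{\ell_i(x)})+C(\abs x+1).
\end{equation}

Take $uv$ and $y$ as in the definition of $f(\tau)$. Write $g_{uv}(y)$ as a product of four terms along the path given by Lemma \ref{lambda}(1). We have $\abs{\ell_j(y)}\le\lambda_1\tau+C'$ and $\abs{\ell_k(y)}\le\lambda_2\tau+C'$. Applying \eqref{fx} to the four terms, and enlarging $C'$, we get
\[f(\tau)\le2f(\lambda_1\tau+C')+2f(\lambda_2\tau+C')+C'(\tau+1).\]
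Put $\tilde f(\tau)=f(\tau+c)$, where $c=C'/(1-\max\{\lambda_1,\lambda_2\})$. Then
\[\tilde f(\tau)\le2\tilde f(\lambda_1\tau)+2\tilde f(\lambda_2\tau)+C''\tau\qquad(\tau\ge1).\]

Choose $R_0$ so that $\tilde f(1)\le1$. Since $\beta>1$, we have $2\lambda_1+2\lambda_2>1$. Put $K'=C''/(2\lambda_1+2\lambda_2-1)$. For $K$ large, the inequality $\tilde f(\tau)\le K\tau^\beta-K'\tau$ holds on $[\min\{\lambda_1,\lambda_2\},1]$. The recursion propagates it to all larger $\tau$, because $2\lambda_1^\beta+2\lambda_2^\beta=1$. By \eqref{fx} and the connectedness of $\Lambda$,
\[\abs{g_{uv}(x)}_T=O(\abs x^\beta+1)\qquad\text{for all vertices $u,v$ of $\Lambda$.}\]

Fix a vertex $o$ of $\Lambda$. Let $h=y_1\cdots y_n\in H$ be a product of letters, and put $x_p=\Phi(y_1\cdots y_p)$. For each $p$, choose $u$ such that $y_p\in Z_u$, or $y_p\in Z_e$ for an edge $e$ at $u$. Then
\[s_o(x_{p-1})\,y_p\,s_o(x_p)^{-1}=g_{ou}(x_{p-1})\cdot y_ps_u(\Phi(y_p))^{-1}\cdot g_{uo}(x_p).\]
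The middle factor is trivial or equal to some $h_{u,e}^{\pm1}$. So this element has $T$--length $O(n^\beta)$. The product of these $n$ elements is $h$.
\end{proof}

For the lower bound we need a length function that detects the recursion. Given $x\in\Z^2$, assign length $\abs{\ell_i(x)}^\beta$ to each edge of $\Lambda$ of color $i$. Let $d_x$ be the resulting path pseudometric on the vertices of $\Lambda$. Lemmas \ref{lambda}(2) and \ref{holder}(1) show that every edge is a geodesic:
\begin{equation}\label{geod}
d_x(u,v)=\abs{\ell_i(x)}^\beta\qquad\text{if $uv$ is an edge of color $i$.}
\end{equation}

\begin{prop}\label{lower}
The distortion of $H$ dominates $r^{1+\beta}$.
\end{prop}

\begin{proof}
A \emph{syllable} is an element of one of the groups $Z_u$ or $Z_e$, and $u$ or $e$ is its \emph{label}. Its \emph{support} is $\{u\}$ in the first case, and the set of endpoints of $e$ in the second. Fix a vertex $o$ of $\Lambda$. For a word $W=y_1\cdots y_k$ in syllables, put $x_i=\Phi(y_1\cdots y_i)$ and
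\[L(W)=\min\sum_{i=0}^kd_{x_i}(p_i,p_{i+1}).\]
The minimum is over all sequences with $p_0=p_{k+1}=o$ and with $p_i$ in the support of $y_i$ for $1\le i\le k$. Since $\ell_j(\zeta_j)=0$ for each color $j$, formula \eqref{geod} gives
\begin{equation}\label{same}
d_{x_{i-1}}(p,p')=d_{x_i}(p,p')\qquad\text{for $p,p'$ in the support of $y_i$.}
\end{equation}
We claim that none of the following three moves increases $L$.

\emph{Deleting a trivial syllable.} This is the triangle inequality.

\emph{Merging $y_i$ and $y_{i+1}$ when their labels agree.} By \eqref{same},
\[d_{x_{i-1}}(p_{i-1},p_i)+d_{x_i}(p_i,p_{i+1})\ge d_{x_{i-1}}(p_{i-1},p_{i+1}).\]
So we may use $p_{i+1}$ for the merged syllable.

\emph{Swapping $y_i$ and $y_{i+1}$ when their labels are an edge $e$ and an endpoint $u$ of $e$.} One of $p_i,p_{i+1}$ equals $u$, and both lie in $e$. If $y_i$ has label $e$, then \eqref{same} lets us compute the term $d_{x_i}(p_i,p_{i+1})$ in $d_{x_{i-1}}$. Otherwise it lets us compute that term in $d_{x_{i+1}}$. In both cases, the three terms involving $p_i$ or $p_{i+1}$ add up to at least
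\[d_{x_{i-1}}(p_{i-1},u)+d_{x_{i+1}}(u,p_{i+2}).\]
This is their value in the swapped word when both points are chosen to be $u$. The claim follows.

By the normal form theorem for graph products \cite{Gr}, these moves take any word to any reduced word for the same element. So $L(W)\ge L(W_0)$ whenever $W_0$ is reduced and represents the same element as $W$. Also $L(WW')\le L(W)+L(W')$ when $\Phi(W)=0$, again by the triangle inequality. Fixing a word for each element of $T\cup T^{-1}$, we get a constant $C$ such that $L(W_0)\le C\abs h_T$ for every reduced word $W_0$ representing an element $h\in H$.

Let $ov$ be an edge of color $1$, and put $y=s_o(1,0)$ and $y'=s_v(1,0)$. The element $h_n=y^n(y'y^{-1})^ny^{-n}$ lies in $H$ and has $S$--length at most $4n$. It has the reduced word
\[W_0=y^n\cdot y'\cdot y^{-1}\cdot y'\cdots y^{-1}\cdot y'\cdot y^{-n-1}.\]
The points $p_i$ are forced to alternate between $o$ and $v$. There are $2n$ such steps, each taken at $x_i=(n,0)$ or $x_i=(n+1,0)$. By \eqref{geod}, $L(W_0)\ge2n^{1+\beta}$. Therefore $\abs{h_n}_T\geq 2n^{1+\beta}/C$.
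\end{proof}

Theorem \ref{dense} now follows from Lemma \ref{holder} and Propositions \ref{upper} and \ref{lower}.

\section{Distortion between linear and quadratic}\label{sjoin}

Let $P_1,\dots,P_k$ be rational two-dimensional subspaces that span $\R^m$. Choose a basis of each $P_i\cap\Z^m$, and let $Q$ be the lattice generated by these $2k$ vectors. Let $F$ be the free group on $2k$ corresponding letters. Let $A=\Z^2*\dots*\Z^2$ be the quotient of $F$ in which the two letters of each $P_i$ commute. We write $\psi$ for both natural maps $F\to Q$ and $A\to Q$. Then $G=A\times F$ is a right-angled Artin group, and
\[H=\{(g,f)\in G:\psi(g)=\psi(f)\}\]
is a normal subgroup with quotient $Q$.

Let $T$ consist of the elements $(s,s)$, where $s$ is a generator of $F$, and the elements $(1,\varrho)$, where $\varrho$ runs over a finite set of relators for $Q$. Every element of $H$ can be written $(u,u)(1,w)$ with $\psi(w)=0$, and with $u,w$ of length at most its length in $G$. It follows that $T$ generates $H$. Writing $\norm w=\abs{(1,w)}_T$, we also get
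\[\Dist^H_G(r)\sim\max\{\norm w:w\in F,\ \psi(w)=0,\ \abs w\le r\}.\]
The function $\norm\cdot$ is subadditive and satisfies $\norm{uwu^{-1}}\le\norm w+2\abs u$. If $w$ is trivial in $A$, then $(1,w)=(w,w)$, and so $\norm w\le\abs w$. In this section, $C$ denotes constants that depend only on the planes and may change from line to line.

\subsection*{Upper bounds}
Fix a section $\sigma\colon Q\to F$ with $\abs{\sigma(x)}\le C\abs x$, and put
\[\Delta(R)=\max\{\norm{\sigma(x)\sigma(y)\sigma(x+y)^{-1}}:\abs x,\abs y,\abs{x+y}\le R\}.\]

\begin{lem}\label{tools}
\begin{enumerate}
\item Let $u=u_1\cdots u_l$ and $v=v_1\cdots v_l$ be words with $\psi(u)=\psi(v)$. Suppose that they \emph{fellow travel}: the lengths of all $u_j,v_j$ and the norms of all $\psi(v_1\cdots v_j)-\psi(u_1\cdots u_j)$ are bounded by a fixed constant. Then $\norm{uv^{-1}}=O(l)$.
\item If $\Delta(R)=O(R)$, then $\Dist^H_G\preceq r\log r$. If $\Delta(R)=O(R^\alpha)$ with $\alpha>1$, then $\Dist^H_G\preceq r^\alpha$.
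\end{enumerate}
\end{lem}

\begin{proof}
For (1), put $\tau_j=\sigma(\psi(v_1\cdots v_j)-\psi(u_1\cdots u_j))$ and
\[w_j=u_{j+1}\cdots u_l(v_{j+1}\cdots v_l)^{-1}\tau_j^{-1}.\]
Then $w_0=uv^{-1}$, $w_l=1$, and $w_{j-1}=(u_jw_ju_j^{-1})(u_j\tau_jv_j^{-1}\tau_{j-1}^{-1})$. The last factor lies in a finite set, so $\norm{w_{j-1}}\le\norm{w_j}+O(1)$.

For (2), let $D(n)$ be the maximum of $\norm{w\,\sigma(\psi(w))^{-1}}$ over all $w\in F$ with $\abs w\le n$. Cutting $w$ in half gives $D(2n)\le2D(n)+\Delta(Cn)+Cn$. Both statements follow.
\end{proof}

\begin{prop}\label{jup}
\begin{enumerate}
\item If the $P_i$ are the three coordinate planes of $\R^3$, with their standard bases, then $\Dist^H_G\preceq r\log r$.
\item Let $q>3$ be an integer. Suppose that for every plane $P\subset\R^m$ through $0$ there is an $i$ such that each $x\in P$ is within $\abs x/q$ of $P_i$. Then $\Dist^H_G\preceq r^\alpha$, where $\alpha=\log(6q)/\log(q/3)$.
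\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose letters $s_1,s_2,s_3$ mapping to the standard basis, and put $\sigma(x_1,x_2,x_3)=s_1^{x_1}s_2^{x_2}s_3^{x_3}$. Each word in the definition of $\Delta(R)$ is a product of three conjugates of commutators $[s_i^p,s_j^{p'}]$, with exponents and conjugators of size $O(R)$. Each such commutator traces the same path in $Q$ as a commutator in one free factor of $A$, and the latter is trivial in $A$. By Lemma \ref{tools}(1), $\Delta(R)=O(R)$.

(2) Choose $\sigma(x)$ to track the segment $[0,x]$ at bounded distance, with $\sigma(-x)=\sigma(x)^{-1}$. A closed polygon with vertices in $Q$ then determines a word, namely the product of the $\sigma$--words of its sides.

Consider a triangle with vertices in $Q$, one of them $0$, and with diameter at most $R$. Moving its vertices by at most $R/q+C$ gives a triangle with vertices in some $P_i\cap\Z^m$. Cut each side of both triangles into $q$ equal parts, and round the division points to $Q$. The annulus between the two resulting polygons can be divided into $6q$ triangles of diameter at most $3R/q+C$.

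The word of the first polygon is thus a product of conjugates of the $6q$ triangle words and of the word of the second polygon, with conjugators of length $O(R+1)$. The first polygon's word fellow travels the word of the original triangle. The second polygon's word fellow travels a closed word in the letters of $P_i$, which is trivial in $A$. Hence
\[\Delta(R)\le6q\,\Delta(3R/q+C)+C(R+1).\]
Since $\alpha>1$ and $(q/3)^\alpha=6q$, we get $\Delta(R)=O(R^\alpha)$.
\end{proof}

\subsection*{Lower bounds}
We use polyhedral chains in $\R^m$ with coefficients in $\Z/2$, and write $\abs\cdot$ for length or area. A $1$--cycle is \emph{tangent to $P$} if all its edges are parallel to $P$. Such a cycle is a sum of closed polygons, called its \emph{loops}, whose lengths add up to its length. Each loop $\lambda$ lies in a translate of $P$ and bounds a cone of area at most $\abs\lambda^2$.

\begin{lem}\label{chains}
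Let $\psi(w)=0$, and let $c(w)$ be the closed path in $\R^m$ traced by $w$. There are cycles $z_i$ tangent to $P_i$ and a $2$--chain $b$ such that
\[c(w)+\sum_i z_i=\partial b\qquad\text{and}\qquad\sum_i\abs{z_i}+\abs b\le C\norm w.\]
\end{lem}

\begin{proof}
Delete the generators $(1,\varrho)^{\pm1}$ from a shortest $T$--word for $(1,w)$. What remains spells a word $u$ that is trivial in $A$. The chain $c(w)+c(u)$ is a sum of at most $\norm w$ translates of relator loops, so it bounds a chain of area at most $C\norm w$. The word $u$ is a product of conjugates of the defining commutators of $A$. Therefore the edges of $c(u)$ coming from the letters of $P_i$ form a cycle $z_i$.
\end{proof}

Given a $2$--chain $b$, a finite family of loops, and $R>0$, let $\nu(R)$ be the number of loops of length at least $R$. Let $b_R$ be the sum of $b$ and the cones over the shorter loops. Summing geometric series over the powers of two $R\in[R_1,R_2]$ gives
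\begin{equation}\label{dyadic}
\sum_R\Bigl(R\nu(R)+\frac{\abs{b_R}}R\Bigr)\le\frac{2\abs b}{R_1}+4\sum_\lambda\min\{\abs\lambda,R_2\}.
\end{equation}
The same estimate holds if the areas of $b$ and $b_R$ are measured only inside a fixed set.

\begin{prop}\label{nlogn}
For the three coordinate planes of $\R^3$, we have $r\log r\preceq\Dist^H_G$.
\end{prop}

\begin{proof}
Let $w=(s_1s_2s_3)^ns_3^{-n}s_2^{-n}s_1^{-n}$. Let $c$ be the polygon with vertices $0$, $(n,n,n)$, $(n,n,0)$, $(n,0,0)$. Then $c+c(w)$ bounds a chain of area $O(n)$. By Lemma \ref{chains}, $c+\sum z_i=\partial b$ with $\sum\abs{z_i}+\abs b\le C(\norm w+n)$. We use the family of all loops of the $z_i$.

Fix $R$ with $1\le R<n/4$. For $\rho\in[R,2R]$, let $U$ be the tube defined by $\abs{x_1-x_2}\le\rho$ and $\abs{x_2-x_3}\le\rho$. By the coarea inequality, we can choose a generic $\rho$ such that the slice $e$ of $b_R$ along $\partial U$ has length at most $C\abs{b_R}/R$. Restricting to $U$ gives
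\[c|_U+\sum_{\abs\lambda\ge R}\lambda|_U+e=\partial(b_R|_U).\]
For generic $\tau\in[n,2n]$, the plane $x_1+x_2+x_3=\tau$ meets the right side an even number of times, and it meets $c|_U$ once. So it meets $e$ or one of the $\lambda|_U$. Each $\lambda$ is parallel to a coordinate plane, so $\lambda|_U$ has diameter at most $CR$. Hence $n\le CR\nu(R)+C\abs{b_R}/R$. Summing by \eqref{dyadic} gives $n\log n\le C(\norm w+n)$ for large $n$.
\end{proof}

To gain a power of $r$, we apply this argument to the loops themselves and iterate. From now on, we assume that there is a further rational plane $P_0$ and that $P_i\cap P_j=0$ for $0\le i<j\le k$. A \emph{system} consists of cycles $z_0,\dots,z_k$, with $z_i$ tangent to $P_i$, and a $2$--chain $b$ with $\sum z_i=\partial b$.

Let $\Pi\subset\R^m$ be a unit cube of dimension $m-1$. For a $1$--chain $z$, let $I(z)$ be the measure of the set of $x\in\R^m$ such that $\Pi+x$ meets $z$ an odd number of times.

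\begin{lem}\label{local}
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ such that every system satisfies, for all $i$,
\[I(z_i)\le C\epsilon\sum_j\abs{z_j}+C_\epsilon\abs b .\]
\end{lem}

\begin{proof}
Tile $\R^m$ by unit cubes $B$. Let $I_B$ be defined like $I$, but with $x$ restricted to $B$, and put $B'=B+\Pi$. The function $I_B$ is subadditive and at most $1$. We use three elementary estimates:
\begin{itemize}
\item $I_B(z)\le C\abs{z\cap B'}$;
\item $I_B(\partial d)\le C\abs{d\cap B'}$, since an odd intersection forces $\partial\Pi+x$ to meet $d$;
\item $I_B(z)\le C\rho$ if $z$ has diameter at most $\rho$.
\end{itemize}
Let $\mu$ be the total length of the $z_j$ in the $1$--neighborhood of $B'$. These neighborhoods have bounded overlap, so it suffices to prove
\[I_B(z_i)\le C\epsilon\mu+C_\epsilon\abs{b\cap B'}.\]
This is clear if $\mu\ge1/\epsilon$, so assume that $\mu<1/\epsilon$. Only the loops that meet $B'$ contribute to $I_B$, and they satisfy $\sum\min\{\abs\lambda,1\}\le\mu$.

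The loops of $z_i$ that meet $B'$ and have length at least $\epsilon$ lie in a union $Y$ of at most $\epsilon^{-2}$ translates of $P_i$. Define $\nu(R)$ and $b_R$ using those loops of the $z_j$, $j\ne i$, that meet $B'$.

Fix $R\le1/2$. For $\rho\in[R,2R]$, let $U$ be the $\rho$--neighborhood of $Y$ with respect to a fixed polyhedral norm on $\R^m/P_i$. Choose a generic $\rho$ such that the slice $e$ of $b_R$ along $\partial U$ satisfies $\abs{e\cap B'}\le C\abs{b_R\cap B'}/R$. Each loop of $z_i$ lies entirely inside or entirely outside $U$. Those outside $U$ that meet $B'$ are shorter than $\epsilon$. Coning them off shows that they contribute at most $C\epsilon\mu$ to $I_B(z_i)$. Inside $U$, up to chains that miss $B'$, we have
\[z_i|_U=\sum_{\abs\lambda\ge R}\lambda|_U+e+\partial(b_R|_U),\]
where the sum is over the $\nu(R)$ long loops. Since $P_j\cap P_i=0$, each $\lambda|_U$ is covered by at most $\epsilon^{-2}$ sets of diameter at most $CR$. Therefore
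\[I_B(z_i)\le C\epsilon\mu+C\epsilon^{-2}\Bigl(R\nu(R)+\frac{\abs{b_R\cap B'}}R\Bigr).\]
Average over $R=2^{-1},\dots,2^{-J}$, where $J=\lceil\epsilon^{-3}\rceil$. By \eqref{dyadic}, the last term has average at most $C\epsilon(\mu+2^J\abs{b\cap B'})$.
\end{proof}

For a system $\mathcal Z$ and $s>0$, put $E_s(\mathcal Z)=\sum\abs{z_i}+\abs b/s$.

\begin{lem}\label{coarsen}
There is $K\geq2$ such that, for each system $\mathcal Z$ and each $s>0$, some system $\mathcal Z'$ satisfies $E_{K^2s}(\mathcal Z')\le E_s(\mathcal Z)/2$. Moreover, $z_0+z_0'$ bounds a chain in the $CKs$--neighborhood of $z_0$.
\end{lem}

\begin{proof}
Rescale so that $s=1/K$, and put $\mu=\sum\abs{z_i}$. For each $i$, take a randomly translated tiling by unit cubes, two of whose axes span $P_i$. Replace each loop of $z_i$ by the path through the centers of the cubes that it visits. Let $z_i'$ be the sum of these paths.

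Almost surely $z_i$ misses the facets parallel to $P_i$, so $z_i'$ is tangent to $P_i$. Its length is the number of facets that $z_i$ crosses an odd number of times. Apply Lemma \ref{local} with $\Pi$ a facet in each of the two remaining directions. We find that the expectation of $\sum\abs{z_i'}$ is at most $C\epsilon\mu+CC_\epsilon\abs b$.

Straight homotopies inside the cubes give $z_i+z_i'=\partial d_i$, with $d_i$ in the $C$--neighborhood of $z_i$. The area of $d_i$ is at most $C$ times the sum of $\abs{z_i}$ and the total number of facet crossings. So its expectation is at most $C\abs{z_i}$. Put $b'=b+\sum d_i$. For some choice of the tilings,
\[E_K(\mathcal Z')\le C\epsilon\mu+CC_\epsilon\abs b+(\abs b+C\mu)/K.\]
Choosing first $\epsilon$ small and then $K$ large makes this at most $(\mu+K\abs b)/2=E_{1/K}(\mathcal Z)/2$.
\end{proof}

\begin{prop}\label{power}
If $P_0,\dots,P_k$ pairwise intersect only in $0$, then $r^{1+\gamma}\preceq\Dist^H_G$ for some $\gamma>0$.
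\end{prop}

\begin{proof}
Choose $u,v\in F$ whose images span $P_0$, and let $w=u^nv^nu^{-n}v^{-n}$. Let $z_0$ be the boundary of the parallelogram spanned by $n\psi(u)$ and $n\psi(v)$. Then $z_0+c(w)$ bounds a chain of area $O(n)$. By Lemma \ref{chains}, $z_0$ belongs to a system with $E_1\le C(\norm w+n)$.

Apply Lemma \ref{coarsen} $j$ times. We obtain a cycle $z$ with $\abs z\le2^{-j}C(\norm w+n)$, such that $z+z_0$ bounds a chain in the $CK^{2j}$--neighborhood of $z_0$. Take the largest $j$ with $CK^{2j}\le\kappa n$, where $\kappa>0$ is a small constant. The orthogonal projection of $z$ to $P_0$ then has odd winding number about every point of the concentric parallelogram of half the size. Hence $\abs z\ge n/C$, and
\[\norm w+n\ge2^jn/C\ge n^{1+\gamma}/C,\qquad\text{where }\gamma=\frac{\log2}{2\log K}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{joins}]
Part (1) is Propositions \ref{jup}(1) and \ref{nlogn}. For part (2), choose $q>3$ with $\log(6q)/\log(q/3)\le1+\epsilon$. The Grassmannian of planes in $\R^4$ is compact, and rational planes are dense in it. Meeting a given plane only in $0$ is an open dense condition. So we can choose rational planes $P_0,\dots,P_k$ that pairwise intersect only in $0$, such that $P_1,\dots,P_k$ satisfy the hypothesis of Proposition \ref{jup}(2). That proposition and Proposition \ref{power} give the two bounds.
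\end{proof}

\begin{thebibliography}{ABDDY}

\bibitem[ABDDY]{ABDDY} A. Abrams, N. Brady, P. Dani, M. Duchin and R. Young, \emph{Pushing fillings in right-angled Artin groups}, J. London Math. Soc. 87 (2013).

\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem[BC]{BC} J. Behrstock and R. Charney, \emph{Divergence and quasimorphisms of right-angled Artin groups}, Math. Ann. 352 (2012), 339--356.

\bibitem[BNS]{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem[BrBr]{BrBr} N. Brady and M. R. Bridson, \emph{There is only one gap in the isoperimetric spectrum}, Geom. Funct. Anal. 10 (2000), 1053--1070.

\bibitem[CL]{CL} M. Casals-Ruiz and J. Lopez de Gamiz Zearra, \emph{On finitely generated normal subgroups of right-angled Artin groups and graph products of groups}, arXiv:2206.12182.

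\bibitem[D]{D} W. Dison, \emph{Isoperimetric functions for subdirect products and Bestvina-Brady groups}, PhD thesis, arXiv:0810.4060.

\bibitem[FF]{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem[Gr]{Gr} E. R. Green, \emph{Graph products of groups}, PhD thesis, University of Leeds, 1990.

\bibitem[GS]{GS} S. Gersten and H. Short, \emph{Some isoperimetric inequalities for kernels of free extensions}, Geom. Dedicata 92 (2002), 63--72.

\bibitem[MV]{MV} J. Meier and L. VanWyk, \emph{The Bieri-Neumann-Strebel invariants for graph groups}, Proc. London Math. Soc. 71 (1995), 263--280.

\bibitem[OS]{OS} A. Yu. Olshanskii and M. V. Sapir, \emph{Length and area functions on groups and quasi-isometric Higman embeddings}, arXiv:math/9811107.

\bibitem[T1]{T1} H. C. Tran, \emph{Relative divergence of finitely generated groups}, Algebr. Geom. Topol. 15 (2015), 1717--1769.

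\bibitem[T2]{T2} H. C. Tran, \emph{Geometric embedding properties of Bestvina-Brady subgroups}, Algebr. Geom. Topol. 17 (2017), 2499--2510.

\bibitem[T3]{T3} H. C. Tran, \emph{On distortion of normal subgroups}, arXiv:1611.07453.

\bibitem[Y]{Y} R. Young, \emph{Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. 7 (2013), 977--1011.

\end{thebibliography}

\end{document}
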